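# Poincaré duality in K-theory for quotient singularities: optimal bounds and the non-isolated case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavic and Shinder proved that $K_0(X)\to G_0(X)$ is injective with finite cokernel when $X$ has isolated quotient singularities in characteristic zero. We prove this in every characteristic and replace their bound on the cokernel by the optimal one. We then allow non-isolated singularities in characteristic zero. If the singular locus has dimension at most one, the cokernel is still finite, and for projective $X$ we compute the kernel up to a finite group. If it has dimension two, the cokernel need not be torsion. This answers a question of Pavic and Shinder.

## 1. Introduction

The field $k$ is algebraically closed, and varieties are integral and quasi-projective. We write $K$ for nonconnective K-theory, $KH$ for homotopy K-theory, and $G$ for the K-theory of coherent sheaves. Put
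$$K^{sg}(X)=\operatorname{cofib}(K(X)\to G(X)).$$
This is the nonconnective K-theory of the singularity category. There is an exact sequence
$$K^{sg}_1(X)\to K_0(X)\xrightarrow{\ \mathrm{PD}\ }G_0(X)\to K_0^{sg}(X)\to K_{-1}(X)\to0. \tag{1}$$

### Known results

Let $X$ be an $n$-dimensional variety in characteristic zero with isolated quotient singularities, and let $N$ be the least common multiple of the orders of the isotropy groups. Strengthening work of Levine [Le], Pavic and Shinder [PS] proved that **PD is injective, with finite cokernel killed by $N^{n-1}$**. To my knowledge this is the best general result on PD for quotient singularities.

For non-isolated quotient singularities, injectivity can fail [Gu, CHWW1]. Pavic and Shinder leave two questions open [PS, §§2.2–2.3]:

1. Is the cokernel of PD torsion for every variety with quotient singularities?
2. Does $K_1^{sg}(\mathbb A^n/\Gamma)$ vanish for every finite linear group $\Gamma$?

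Recent work concerns K-regularity rather than G-theory. Shen [Sh] gives bounds and criteria for it in terms of Du Bois complexes. Satriano and Shen [SS] prove that, for complex quotient singularities, the *cotorsion sheaf*
$$\mathcal C=\operatorname{coker}\big(\Omega^1_{X/k}\to\Omega^{[1]}_X\big)$$
has support exactly the singular locus. Here $\Omega^{[q]}_X$ denotes reflexive $q$-forms. They deduce that $K_1$-regularity is equivalent to smoothness when the singular locus is affine.

### New results

For $n\ge2$ put
$$b(N,n)=N\prod_{\ell\mid N,\ \ell\text{ prime}}\ell^{\lfloor (n-2)/(\ell-1)\rfloor}.$$
This divides $N^{n-1}$, and is strictly smaller whenever $n\geq 3$ and $N\ge3$.

**Theorem A.** *Let $k$ have any characteristic. Let $X$ be a variety of dimension $n\ge2$ with finitely many singular points $x_i$. Suppose $\widehat{\mathcal O}_{X,x_i}\cong\widehat{\mathcal O}_{V_i/\Gamma_i,0}$, where $\Gamma_i$ is a finite linearly reductive group scheme acting linearly on $V_i$ and freely on $V_i\setminus0$. Let $N=\operatorname{lcm}_i|\Gamma_i|$.*

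*Then $K_j^{sg}(X)=0$ for $j=1$ and for $j<0$, and $K_0^{sg}(X)$ is finite and killed by $b(N,n)$. In particular, PD is injective, with finite cokernel killed by $b(N,n)$.*

*The bound is optimal for all $k$, $N$ and $n$: for the scalar quotient $\mathbb A^n/\mu_N$, the cokernel has exponent exactly $b(N,n)$.*

The characteristic is allowed to divide $N$ in Theorem A.

In characteristic zero, a variety with quotient singularities is the coarse space of a canonical smooth separated Deligne–Mumford stack, which agrees with the variety over its smooth locus [Vi, Prop. 2.8]. The isotropy groups are the stabilizers of this stack.

**Theorem B.** *Let $\operatorname{char}k=0$. Let $X$ be a variety with arbitrary quotient singularities, $\Sigma$ its singular locus, and $N$ the least common multiple of the orders of its isotropy groups.*

*(a) If $\Sigma$ is affine, the kernel and cokernel of PD are killed by a power of $N$.*

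*(b) If $\dim\Sigma\le1$, for example if $\dim X\le3$, the cokernel of PD is finite. If $X$ is also projective, then*
$$\ker(\mathrm{PD})\cong H^1(X,\mathcal C)\oplus(\text{a finite group}).$$

*(c) In general, let $c\ge0$ be such that quasi-coherent sheaves on $\Sigma$ have no cohomology in degrees $>c$. Then $K_j^{sg}(X)\cong\mathsf V_j\oplus\mathsf T_j$ for all $j\in\mathbb Z$, where:*

- *$\mathsf T_j$ is killed by a power of $N$ independent of $j$, and is finite if $\dim\Sigma\le1$;*
- *$\mathsf V_j$ is a $\mathbb Q$-vector space, with $\mathsf V_j=0$ for $j\le1-c$ and $\mathsf V_{2-c}\cong H^c(X,\mathcal C)$.*

**Theorem C.** *(a) Let $\operatorname{char}k=0$, and let $A$ be an abelian surface with dual $B$. For $X=A\times(B/\pm1)\times\mathbb P^m$ with $m\ge0$, the cokernel of PD has an element of infinite order.*

*(b) Let $\operatorname{char}k=p>0$. Let the variety $X$ be the coarse space of a smooth separated Deligne–Mumford stack whose stabilizers have order dividing $N$, with $p\nmid N$. Then $K(X)\to G(X)$ is an equivalence after inverting $pN$.*

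Thus in characteristic zero the answer to Question 1 is yes in dimensions at most three, and no in every dimension at least four. Example 6.2 answers Question 2 negatively. We do not optimize the power of $N$ in Theorem B or determine the finite summand in (b).

Theorem A comes from a commutator calculation in the skew group algebra (§3), which replaces the cdh methods of [PS]. For Theorem B we study the two maps $K\to KH\to G$ separately (§§4–5). Theorem C(a) is an independent argument with Atiyah classes (§6).

## 2. Preliminaries

For a noetherian local ring $(O,\mathfrak m)$ and a theory $E$, put
$$E_{\mathfrak m}(O)=\operatorname{fib}\big(E(\operatorname{Spec}O)\to E(\operatorname{Spec}O\setminus\{\mathfrak m\})\big).$$
We use the following standard facts.

**(F1)** For $E=K,KH,G$, the spectrum $E_{\mathfrak m}(O)$ is unchanged by completing $O$, compatibly with $K\to KH\to G$. This follows from [TT, 2.6.3, 3.19] and dévissage.

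**(F2)** On associative rings, $KH$ is nil-invariant, satisfies Milnor excision, and satisfies $KH(\bigoplus_{d\ge0}R_d)\simeq KH(R_0)$. Also $K/m\simeq KH/m$ when $m$ is invertible, and $K[1/p]\simeq KH[1/p]$ in characteristic $p$ [W1; TT, §9].

**(F3)** For a connective dg algebra $B$, we have $K_j(B)\cong K_j(H_0B)$ for $j\le1$ [LT, Lemma 2.4]. In characteristic zero, $K(B)/m\simeq K(H_0B)/m$ for $m\ge1$. The latter follows from the Dundas–Goodwillie–McCarthy theorem [DGM], since $TC/m$ vanishes on $\mathbb Q$-algebras.

**Lemma 2.1.** *Let $A$ be a $k$-algebra of finite global dimension, finite over a finitely generated central subalgebra. Let $e\in A$ be an idempotent, and put $R=eAe$ and $\Lambda=A/AeA$. There are a connective dg algebra $\widetilde\Lambda$ under $A$, with $H_0\widetilde\Lambda=\Lambda$, and a cofibre sequence*
$$G(\Lambda)\to K(\widetilde\Lambda)\to K^{sg}(R).$$
*The first map is the composite $G(\Lambda)\to G(A)\simeq K(A)\to K(\widetilde\Lambda)$. The map $K(A)\to K^{sg}(R)$ factors through $G(R)$.*

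*Proof.* The functor $Ae\otimes_R-$ embeds $\operatorname{Perf}(R)$ in $\operatorname{Perf}(A)$. By [KY, §2], the idempotent completion of the quotient is $\operatorname{Perf}(\widetilde\Lambda)$ for such a dg algebra. The exact functor $M\mapsto eM$ identifies $\operatorname{mod}R$ with the Serre quotient $\operatorname{mod}A/\operatorname{mod}\Lambda$. We obtain cofibre sequences
$$K(R)\to K(A)\to K(\widetilde\Lambda),\qquad G(\Lambda)\to K(A)\to G(R).$$
The composite $K(R)\to K(A)\to G(R)$ is the canonical map. So $K^{sg}(R)$ and the cofibre of $G(\Lambda)\to K(\widetilde\Lambda)$ both equal the cofibre of $K(R)\oplus G(\Lambda)\to K(A)$. ∎

## 3. Isolated singularities

Let $\Gamma$ be a finite linearly reductive group scheme acting linearly on $V$ and freely on $V\setminus0$, with $n=\dim V\ge2$. By Nagata's theorem, $\Gamma=\Gamma^0\rtimes\Gamma(k)$, where $\Gamma^0$ is diagonalizable and $|\Gamma(k)|$ is invertible in $k$. Freeness has two consequences:

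$(*)$ Every $g\in\Gamma(k)\setminus\{1\}$ has $g-1$ invertible on $V$, and every weight of $\Gamma^0$ on $V$ is a faithful character.

Let $S=\operatorname{Sym}V^*$ and $k\Gamma=\mathcal O(\Gamma)^*$. Let $A=S\#k\Gamma$ be the smash product, graded by degree in $S$. Its modules are the equivariant $S$-modules, so it has finite global dimension by linear reductivity. Let $e\in k\Gamma$ be the idempotent of the trivial representation. Then $R=eAe=S^\Gamma$.

Modules over $\Lambda=A/AeA$ are equivariant $S$-modules without invariants. By descent they vanish on $V\setminus0$. So $\Lambda$ is a finite-dimensional graded algebra. Its degree-zero part $\Lambda_0=k\Gamma/(e)$ is the product of the matrix algebras of the nontrivial irreducible representations.

**Lemma 3.1.** *For $d\ge1$, the space $\Lambda_d$ is spanned by commutators $[s,a]$ with $s\in\Lambda_1$ and $a\in\Lambda_{d-1}$.*

*Proof.* The ring $\mathcal O(\Gamma)$ acts on its dual $k\Gamma$, so $A=S\otimes k\Gamma$ is a module over $S\otimes\mathcal O(\Gamma)$. Left multiplication by $s\in S$ is the action of $s\otimes1$. Right multiplication by $s$ is the action of $\rho(s)$, where $\rho$ is the coaction. Hence $[S_1,A]=JA$, where $J$ is the ideal generated by the elements $\rho(s)-s\otimes1$ with $s\in S_1$.

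Let $\mathfrak a\subset\mathcal O(\Gamma)$ be the augmentation ideal. We claim that $J_1=S_1\otimes\mathfrak a$. The module $J_1$ is the image of the universal endomorphism $g-1$ of $S_1\otimes\mathcal O(\Gamma)$, so we can check this on each component of $\Gamma$. Away from $\Gamma^0$ the endomorphism is invertible, by $(*)$. On $\Gamma^0$ it is diagonal with entries $\chi_i-1$. Each entry generates $\mathfrak a$ there, because $\chi_i$ is faithful. This proves the claim.

It follows that $J_d=S_d\otimes\mathfrak a$ for $d\ge1$. The integral $e$ generates $k\Gamma$ as an $\mathcal O(\Gamma)$-module [LS], so $k\Gamma=ke+\mathfrak a\cdot k\Gamma$. Therefore $A_d=S_de+[S_1,A_{d-1}]$, and $S_de$ vanishes in $\Lambda$. ∎

**Lemma 3.2.** *The map $K_j(\widetilde\Lambda)\to K_j(\Lambda_0)$ is an isomorphism for $j\le1$.*

*Proof.* By (F3) we may replace $\widetilde\Lambda$ by $\Lambda$. For $j\le0$, use the nilpotence of $\Lambda_{\ge1}$.

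For $j=1$ the map is split surjective. Let $U_d\subset K_1(\Lambda)$ be the image of $1+\Lambda_{\ge d}$. Row reduction shows that the kernel is $U_1$. For $d\ge 1$, the rule $a\mapsto[1+a]$ defines a surjective homomorphism $\Lambda_d\to U_d/U_{d+1}$.

The units $1+sa$ and $1+as$ have the same class in $K_1$, since both arise from $\left(\begin{smallmatrix}1&s\\-a&1\end{smallmatrix}\right)$ by elementary operations. So this homomorphism kills the commutators of Lemma 3.1, and $U_d=U_{d+1}$. As $U_d=0$ for large $d$, we get $U_1=0$. ∎

Let $\mathcal R=\mathcal R(\Gamma)$ be the representation ring and $\mathcal I$ its augmentation ideal. Put
$$\lambda=\sum_i(-1)^i\big[{\textstyle\bigwedge^i}V^*\big],\qquad Q(\Gamma,V)=\mathcal I/\lambda\mathcal R.$$
In characteristic zero this is the reduced group $G_0(V/\Gamma)$ [GV, PS]. The cyclic case of the next result is a classical calculation in the K-theory of lens spaces; see [KS].

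**Proposition 3.3.** *The group $Q(\Gamma,V)$ is finite and killed by $b(|\Gamma|,n)$. For $\Gamma=\mu_m$ its exponent is exactly $b(m,n)$.*

*Proof.* The group is finitely generated, so it suffices to study its exponent.

*Step 1: $\Gamma=\mu_m$.* Here $\mathcal R=\mathbb Z[x]/(x^m-1)$ and $\lambda=\prod_i(1-x^{w_i})$, with each $w_i$ prime to $m$. Put $y=x-1$. Then $\mathcal I=(y)$ and $(\lambda)=(y^n)$. Write
$$(1+y)^m-1=my\,u(y),\qquad u(y)=\sum_{i\ge1}\frac1i\binom{m-1}{i-1}y^{i-1}.$$
An integer $b$ kills $Q$ if and only if $by\in(my\,u(y),y^n)$ in $\mathbb Z[y]$. Equivalently, the coefficients of $1,y,\dots,y^{n-2}$ in the power series $b/(m\,u(y))$ are integers.

For a prime $\ell\nmid m$, the series $1/u$ is $\ell$-integral. For $\ell\mid m$, the coefficient of $y^{i-1}$ in $u$ has valuation at least $-v_\ell(i)\ge-(i-1)/(\ell-1)$. It attains the last bound exactly for $i=1$ and $i=\ell$. So if $\varpi^{\ell-1}=\ell$, then
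$$u(\varpi y)\equiv1+\gamma y^{\ell-1}\pmod\varpi$$
with $\gamma$ a unit. Inverting, we see that the coefficient of $y^t$ in $1/u$ has valuation at least $-t/(\ell-1)$, with equality when $(\ell-1)\mid t$. These valuations are integers, so their minimum for $t\le n-2$ is $-\lfloor (n-2)/(\ell-1)\rfloor$. The exponent is therefore $b(m,n)$.

*Step 2: reduction to characteristic zero.* In characteristic $p$, lift $\Gamma^0\rtimes\Gamma(k)$ to the Witt ring $W(k)$, using the same character group and the same action of $\Gamma(k)$. The group algebra of the lift is finite free over $W(k)$ with semisimple reduction. It is therefore a product of matrix algebras over $W(k)$. So representations lift uniquely up to isomorphism, and $(\mathcal R,\mathcal I,\lambda)$ is the same for the geometric generic fibre.

The lifted action is free away from $0$. Indeed, a nontrivial element of the diagonalizable part has no eigenvalue $1$, because the weights generate the character group. For any other element $g$, the determinant of $g-1$ has nonzero reduction by $(*)$. So we may assume that $\Gamma$ is a finite group and $k=\mathbb C$.

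*Step 3: reduction to Sylow subgroups.* Equivariant localization gives a ring isomorphism $\mathcal R/(\lambda)\cong K_0((V\setminus0)/\Gamma)$. Rank-zero classes on a variety are nilpotent, so the elements of $\mathcal I$ are nilpotent modulo $\lambda$.

Let $P$ be a Sylow $\ell$-subgroup. Restriction to $P$ followed by induction multiplies $\mathcal R/(\lambda)$ by an element of $[\Gamma:P]+\mathcal I$. This is a unit after localizing at $\ell$. Hence $Q(\Gamma,V)_{(\ell)}$ embeds in $Q(P,V)_{(\ell)}$. By Burnside's theorem on fixed-point-free groups, $P$ is cyclic or generalized quaternion. Step 1 covers the cyclic case.

*Step 4: the quaternion case.* For any fixed-point-free group $P$ and $x,z\in\mathcal I(P)$, set
$$\beta_P(x,z)=\frac1{|P|}\sum_{g\ne1}\frac{x(g)z(g)}{\lambda(g)}.$$
We claim that $bx\in\lambda\mathcal R$ if and only if $b\beta_P(x,z)\in\mathbb Z$ for all $z\in\mathcal I$.

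The pairing $(w,z)_P=|P|^{-1}\sum_gw(g)z(g)$ on $\mathcal R$ is integral and unimodular. If $bx=\lambda w$, then $b\beta_P(x,z)=(w,z)_P$ is an integer. Conversely, $\mathcal I$ is a direct summand of $\mathcal R$, so an integral functional $b\beta_P(x,-)$ equals $(w,-)_P$ for some $w\in\mathcal R$. The ideal $\mathcal I$ spans the class functions vanishing at $1$. Hence $bx=\lambda w$ away from $1$, and both sides vanish at $1$. This proves the claim.

Now let $P$ be generalized quaternion of order $2^a$, $a\geq3$, with cyclic subgroup $C$ of index two. An element $g\notin C$ has $g^2=-1$ on $V$ and is conjugate to $g^{-1}$. Its eigenvalues are thus $\pm i$ with equal multiplicities, so $\lambda(g)=2^{n/2}$. Consequently
$$\beta_P(x,z)=\tfrac12\beta_C(x,z)+2^{-n/2}\Big((x,z)_P-\tfrac12(x,z)_C\Big).$$
By Step 1 and the claim, $b(2^a,n)=2^{a+n-2}=2\,b(2^{a-1},n)$ clears the denominator of the first term. It clears that of the second because $a+n-2\ge n/2+1$. ∎

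**Proof of Theorem A.** First let $X=V/\Gamma$. By dévissage, $G(\Lambda)\simeq K(\Lambda_0)$. The composite
$$G(\Lambda)\to K(\widetilde\Lambda)\to K(\Lambda_0)$$
is induced by $M\mapsto\Lambda_0\otimes^L_AM$. A representation $M$ has the functorial Koszul resolution $S\otimes\bigwedge^\bullet V^*\otimes M$. By additivity, the composite induces $\varphi\otimes K_j(k)$ on $\pi_j$, where
$$\varphi:\bigoplus_{M\ne1\text{ irreducible}}\mathbb Z[M]\longrightarrow\mathcal R/\mathbb Z\cdot1,\qquad[M]\mapsto\lambda[M].$$

The regular representation is killed by $\lambda$ and contains the trivial representation once. So $\lambda\cdot1$ lies in the span of the other $\lambda[M]$, and $\operatorname{coker}\varphi=Q(\Gamma,V)$. This group is finite and the two lattices have equal rank, so $\varphi$ is injective. Since $k^\times$ is divisible, $\varphi\otimes k^\times$ is surjective. Lemmas 2.1 and 3.2 now give
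$$K_1^{sg}(X)=0,\qquad K_0^{sg}(X)=Q(\Gamma,V),\qquad K_j^{sg}(X)=0\quad(j<0).$$
The map $K_0(A)\to K_0(\Lambda_0)$ is surjective, hence so is $G_0(X)\to K_0^{sg}(X)$. Thus $\operatorname{coker}(\mathrm{PD})=Q(\Gamma,V)$. With Proposition 3.3, this proves optimality.

For general $X$, the theory $K^{sg}$ satisfies Zariski descent and vanishes on the smooth locus. By (F1), $K^{sg}(X)\simeq\bigoplus_iK^{sg}(V_i/\Gamma_i)$. Now apply Proposition 3.3 and (1), noting that $b(|\Gamma_i|,n)$ divides $b(N,n)$. ∎

## 4. Comparing KH with G

Put $D=\operatorname{cofib}(KH\to G)$.

**Proposition 4.1.** *Let the variety $X$ be the coarse space of a smooth separated Deligne–Mumford stack $\mathcal X$ whose stabilizers have order dividing $N$, with $N$ invertible in $k$. Then a single power of $N$ kills $\pi_*D(X)$.*

The rational statement is analogous to rational Poincaré duality for Chow groups [Vi], and is presumably known to experts. We need the integral bound. The difficulty is that monodromy at non-closed points may involve primes not dividing $N$.

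### 4.1. Cones

Let a finite group $H$ act on a field $L$, with kernel $\Gamma$ of order invertible in $L$. Put $F=L^H$. Let $V$ be an $n$-dimensional $L$-vector space with a semilinear $H$-action, and put
$$Y=\operatorname{Spec}\operatorname{Sym}_LV,\qquad Z=Y/H.$$

**Lemma 4.2.** *The groups $\pi_*D(Z)$ are killed by a power of $|\Gamma|$ whose exponent depends only on $n$ and $|H|$.*

*Proof.* Let $P\subset H$ be a subgroup with $P\cap\Gamma=1$, and put $d=[H:P]$. We show that $d^{2n+3}$ kills $\pi_*D(Z)$. This suffices: we may take $P=1$, or a Sylow $\ell$-subgroup for any $\ell\nmid|\Gamma|$, and the greatest common divisor of these indices divides $|\Gamma|^{|H|}$.

The group $P$ acts faithfully on $L$, hence freely on $Y$. By Galois descent, $W=Y/P$ is an affine space over $L^P$. Let $\pi:W\to Z$ be the natural finite map. Write $W=(Y\times H/P)/H$, and set
$$W_2=(Y\times H/P\times H/P)/H.$$
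Both projections $s,t:W_2\to W$ are finite étale.

Let $(C^\bullet,\partial)$ be the Gersten complex, with $C^i(Z)=\bigoplus_{\operatorname{codim}z=i}K_*(\kappa(z))$. The maps $\pi_*$, $t_*$ and $s^*$ commute with $\partial$. The complex $C^\bullet(W)$ has cohomology $K_*(L^P)$, concentrated in degree zero [Ro, Props. 4.6, 8.6].

Fix $z\in Z$. Let $\Gamma_y\subset\Gamma$ be the stabilizer of a geometric point of $Y$ above $z$, and put $\epsilon_z=|\Gamma_y|$. By tameness, the reduced fibres $W_z$ and $(W_2)_z$ are étale over $\kappa(z)$. Their sets of geometric points are $\Gamma_y\backslash(H/P)$ and $\Gamma_y\backslash(H/P)^2$. The group $\Gamma_y$ acts freely on $H/P$. So $W_z$ has degree $d/\epsilon_z$, and
$$(s,t):(W_2)_z\to W_z\times_{\kappa(z)}W_z$$
is étale of constant degree $\epsilon_z$.

Define $\pi^!:C^i(Z)\to C^i(W)$ on the $z$-summand as $\epsilon_z$ times pullback to $W_z$. For a finite field extension, pullback followed by transfer is multiplication by the degree. Together with base change for transfers, this gives
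$$\pi_*\pi^!=d,\qquad\pi^!\pi_*=t_*s^*.$$
Put $\delta=\partial\pi^!-\pi^!\partial$. The second identity gives $\delta\pi_*=0$. The first then gives $d\delta=\delta\pi_*\pi^!=0$. So $d\pi^!$ is a chain map, and multiplication by $d^2$ on $C^\bullet(Z)$ factors through $C^\bullet(W)$.

Hence $d^2$ kills $H^iC^\bullet(Z)$ for $i>0$. The map $\pi$ factors through $Y/\Gamma P=Z\otimes_FL^P$, so $\pi_*$ sends the constant classes $K_*(L^P)$ into the image of $K_*(F)$. Thus $d^2$ also kills the cokernel of $K_*(F)\to H^0C^\bullet(Z)$. The kernel of this map dies in $K_*(L^P)$, so it is killed by $[L^P:F]$, which divides $d$.

By Quillen's coniveau spectral sequence [Qu], the map $K_j(F)\to G_j(Z)$ has kernel killed by $d$ and cokernel killed by $d^{2n+2}$. Finally $KH(Z)\simeq K(F)$ by (F2). ∎

### 4.2. Local rings

Say that a noetherian local ring $O$ has *type $(H,\Gamma)$* if $\widehat O\cong B^H$, where:

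- $B$ is a complete regular local ring containing a field;
- $H$ is a finite group acting on $B$;
- $\Gamma$ is the kernel of the action on the residue field $L$ of $B$, and $|\Gamma|$ is invertible in $L$.

For a scheme $T$ of finite type over a field, the coniveau filtration of $D(T)$ has graded pieces $\bigoplus_{\operatorname{codim}x=i}D_{\mathfrak m}(\mathcal O_{T,x})$. Therefore:

$(**)$ If an integer $m$ kills $\pi_*D_{\mathfrak m}(\mathcal O_{T,x})$ for every $x\in T$, then $m^{\dim T+1}$ kills $\pi_*D(T)$.

**Lemma 4.3.** *Given $n$ and $h$, there is an integer $a$ such that $|\Gamma|^a$ kills $\pi_*D_{\mathfrak m}(O)$ whenever $O$ has type $(H,\Gamma)$, $\dim O\le n$ and $|H|\le h$.*

*Proof.* We use induction on $|\Gamma|\le h$. If $\Gamma=1$, then $O$ is regular and $D_{\mathfrak m}(O)=0$.

In general we first linearize. By tameness, $B^H$ has residue field $F=L^H$. Choose a coefficient field in $B^H$. By Hensel's lemma it extends uniquely to a coefficient field $L\subset B$, which is then $H$-stable.

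Choose $\gamma\in L$ with $\sum_{g\in H}g(\gamma)=1$. If $\sigma$ is an $L$-linear section of $\mathfrak m_B\to V:=\mathfrak m_B/\mathfrak m_B^2$, then $\sum_gg(\gamma)\,g\sigma g^{-1}$ is an equivariant section. So $\widehat O$ is the completion at the origin of a cone $Z$ as in §4.1. By (F1), $D_{\mathfrak m}(O)\simeq D(Z\text{ on }0)$.

Write $V=V^\Gamma\oplus V'$ equivariantly. By Galois descent $Z=Z'\times_F\mathbb A^r_F$, where $Z'$ is the cone attached to $V'$. Homotopy invariance and the fundamental theorem for $KH$ and $G$ give
$$D(Z\text{ on }0)\simeq D(Z'\text{ on }0)=\operatorname{fib}\big(D(Z')\to D(Z'\setminus0)\big).$$
For both theories, the equivalence is multiplication by the Koszul class of $0\in\mathbb A^r$.

Lemma 4.2 bounds $D(Z')$. A local ring of $Z'\setminus0$ has type $(H_y,\Gamma_y)$, where these are the decomposition and inertia groups of a point $y\neq0$ of $\operatorname{Spec}\operatorname{Sym}_LV'$. Since $(V')^\Gamma=0$, the subgroup $\Gamma_y\subset\Gamma$ is proper. So the induction hypothesis and $(**)$ bound $D(Z'\setminus0)$. ∎

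**Proof of Proposition 4.1.** Fix an étale surjection $U\to\mathcal X$ with $U$ affine, and let $r$ bound the cardinalities of its geometric fibres. For $x\in X$ put $X^h=\operatorname{Spec}\mathcal O^h_{X,x}$ and $\mathcal X^h=\mathcal X\times_XX^h$.

The scheme $U\times_XX^h$ is quasi-finite and separated over $X^h$. It therefore has a connected component $U'$ which is local and finite over $X^h$. Then $U'\to\mathcal X^h$ is finite étale of degree at most $r$.

Its Galois closure $Y'\to\mathcal X^h$ has a group $H$ of order at most $r!$, and $Y'$ is the spectrum of a regular local ring. We have $\mathcal X^h=[Y'/H]$ and $X^h=Y'/H$. So $\mathcal O_{X,x}$ has type $(H,\Gamma)$, where $\Gamma$ is the stabilizer at $x$. Apply Lemma 4.3 and $(**)$. ∎

**Proof of Theorem C(b).** Combine Proposition 4.1 with $K[1/p]\simeq KH[1/p]$. ∎

### 4.3. Finiteness

**Proposition 4.4.** *In the setting of Theorem B, if $\dim\Sigma\le1$, then each $\pi_jD(X)$ is finite.*

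*Proof.* Let $m\geq1$ kill $\pi_*D(X)$. Then $\pi_jD(X)$ embeds in $\pi_j(D(X)/m)$, and $D/m\simeq K^{sg}/m$ by (F2). Call a spectrum *$m$-finite* if each of its mod $m$ homotopy groups is finite. We must show that $K^{sg}(X)$ is $m$-finite. By Mayer–Vietoris we may assume $X=\operatorname{Spec}R$.

Let $\mathcal X$ be the canonical stack. Its stabilizers act faithfully on tangent spaces. By the Burnside–Brauer theorem, each fibre of $\mathcal E=\bigoplus_{i=0}^{N-1}T_{\mathcal X}^{\otimes i}$ contains all irreducible representations of the stabilizer. Global sections are exact on $\mathcal X$, so $\mathcal E$ is a projective generator of $\operatorname{Coh}\mathcal X$.

Thus $A=\operatorname{End}(\mathcal E)^{op}$ is a finite $R$-algebra of finite global dimension. Let $e$ be the projection onto the summand $\mathcal O$. Then $eAe=R$, and $\Lambda=A/AeA$ is supported on $\Sigma$. By Lemma 2.1, (F2) and (F3), it suffices to show that $KH(\Lambda)$ and $G(\Lambda)$ are $m$-finite. Both are nil-invariant, so we may assume that $\Lambda$ is semiprime.

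The K-theory of $k$, and of any smooth curve over $k$, is $m$-finite. Indeed, their mod $m$ motivic cohomology in positive weights is étale cohomology [Su], and the motivic spectral sequence [FS] applies. By nil-invariance, $KH$ and $G$ of finite-dimensional $k$-algebras are $m$-finite too.

By Noether normalization, $\Lambda$ is a finite $k[t]$-algebra. The algebra $\Lambda\otimes_{k[t]} k(t)$ is semisimple, possibly zero. Choose a maximal order $\Lambda'$ in it containing the image of $\Lambda$. By Tsen's theorem, $\Lambda'$ is Morita equivalent to a finite product of coordinate rings of smooth affine curves.

Choose $0\ne f\in k[t]$ killing the kernel and cokernel of $\iota:\Lambda\to\Lambda'$. The ideal $J=f\cdot\iota^{-1}(f\Lambda')$ maps isomorphically onto $f^2\Lambda'$. Both $\Lambda/J$ and $\Lambda'/f^2\Lambda'$ are finite-dimensional. Milnor excision now shows that $KH(\Lambda)$ is $m$-finite. The localization sequence $G(\Lambda/f)\to G(\Lambda)\to G(\Lambda'[1/f])$ shows the same for $G(\Lambda)$. ∎

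## 5. Comparing K with KH

In this section $X$, $\Sigma$ and $c$ are as in Theorem B. For a presheaf of spectra $E$ on $k$-schemes of finite type, let $E^{cdh}$ be its cdh sheafification, and put $\Delta_E=\operatorname{cofib}(E\to E^{cdh})$. We write $HH$, $HC$ and $HN$ for Hochschild, cyclic and negative cyclic homology, taken over $F=\mathbb Q$ or $F=k$. We use the following results.

**(F4)** We have $K^{cdh}\simeq KH$ [Ha]. The Chern character gives $\Delta_K\simeq\Delta_{HN/\mathbb Q}$, and $\Delta_{HN/F}\simeq\Delta_{HC/F}[1]$. These spectra and $\Delta_{HH/F}$ vanish on smooth schemes [CHSW; CHW, §§1–2].

**(F5)** For $U\subset X$ open, $H^i_{cdh}(U,\Omega^q_{/k})=H^i(U,\Omega_X^{[q]})$ [DB, §5; CHWW2, Lemma 2.1].

The next lemma follows the method of [CHW]. Closely related calculations appear in [CHWW1, Sh, SS].

**Lemma 5.1.** *For $F=\mathbb Q$ and $F=k$, we have $\pi_j\Delta_{HN/F}(X)=0$ for $j\le1-c$, and $\pi_{2-c}\Delta_{HN/F}(X)\cong H^c(X,\mathcal C)$. These isomorphisms are compatible with the change of ground field from $\mathbb Q$ to $k$.*

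*Proof.* Every scheme is cdh-locally smooth. So the homotopy sheaves of $HH^{cdh}(-/F)$ are the cdh sheaves $\Omega^q_{/F}$, and these have finite filtrations with quotients $\Omega^a_{k/F}\otimes_k\Omega^{q-a}_{/k}$. By (F5) they have no higher cdh cohomology on an affine open $U\subset X$. Hence
$$\pi_qHH^{cdh}(U/F)=H^0_{cdh}(U,\Omega^q_{/F}),$$
and these groups form quasi-coherent sheaves on $X$. So do the groups $HH_q(U/F)$, and the comparison maps are $\mathcal O$-linear.

The comparison is an isomorphism for $q\le0$. For $q=1$ its cokernel is $\mathcal C(U)$ for either $F$, because the subsheaf $\Omega^1_{k/F}\otimes\mathcal O$ lies in the image. Thus the Zariski sheaves $\pi_q\Delta_{HH/F}$ vanish for $q\le0$ and equal $\mathcal C$ for $q=1$.

All these sheaves are extensions of quasi-coherent sheaves supported on $\Sigma$. A quasi-coherent sheaf supported on $\Sigma$ is a filtered union of iterated extensions of $\mathcal O_\Sigma$-modules, so it has no cohomology above degree $c$. The descent spectral sequence gives
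$$\pi_j\Delta_{HH/F}(X)=0\quad(j<1-c),\qquad\pi_{1-c}\Delta_{HH/F}(X)=H^c(X,\mathcal C).$$

The spectrum $\Delta_{HC/F}(X)$ is bounded below, since $X$ has finite cdh cohomological dimension. Connes' cofibre sequence $\Delta_{HH}\to\Delta_{HC}\to\Delta_{HC}[2]$ then shows, by ascending induction, that $\Delta_{HC}$ and $\Delta_{HH}$ have the same homotopy groups in degrees $\le1-c$. Now apply (F4). ∎

To identify the kernel of PD we need a boundary map to vanish. The use of Hodge degeneration here is in the spirit of [Sh, §7].

**Lemma 5.2.** *If $X$ is projective and $\dim\Sigma\le1$, there is an exact sequence*
$$0\to H^1(X,\mathcal C)\to K_0(X)\to KH_0(X)\to0.$$

*Proof.* All cyclic theories in this proof are over $k$. By (F4) and Lemma 5.1 with $c=1$, we have $\pi_0\Delta_K(X)=0$ and
$$\pi_1\Delta_K(X)\xrightarrow{\ \sim\ }\pi_1\Delta_{HN}(X)\cong H^1(X,\mathcal C).$$
We must show that the boundary map $KH_1(X)\to\pi_1\Delta_K(X)$ is zero. It suffices to show that the Chern character $KH_1(X)\to\pi_1HN^{cdh}(X)$ is zero.

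Let $f:X'\to X$ be a projective resolution. By [W2],
$$HN_j(X')=\bigoplus_i\mathrm{Fil}^iH_{dR}^{2i-j}(X'/k),$$
where $\mathrm{Fil}$ is the Hodge filtration. The periodicity map $HN_{j+2}(X')\to HN_j(X')$ is the evident inclusion.

The map $K_1(X')\to HN_1(X')$ is zero. By the Lefschetz principle we may check this over $\mathbb C$. There it is compatible with the topological Chern character [Bl]. Its components therefore lie in $\mathrm{Fil}^i\cap H^{2i-1}(X',\mathbb Q(i))$, which is zero because $\mathrm{Fil}^i\cap\overline{\mathrm{Fil}^i}=0$ in weight $2i-1$.

It now suffices to prove that $f^*:\pi_jHN^{cdh}(X)\to HN_j(X')$ is injective for all $j$.

The corresponding map for $HH$ is the sum of the maps
$$H^{q-j}(X,\Omega_X^{[q]})\to H^{q-j}(X',\Omega^q_{X'}).$$
These are injective, as we may again check over $\mathbb C$. There they are the Hodge graded pieces of $H^*(X,\mathbb C)\to H^*(X',\mathbb C)$ [DB]. That map is strict for the Hodge filtration. It is injective by Poincaré duality, since $X$ is a compact rational homology manifold.

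For $j>\dim X$ we have $\pi_jHN^{cdh}(X)=0$. This holds for a smooth scheme $T$ because $HN_j(T)=\prod_i\mathbb H^{2i-j}(T,\Omega^{\ge i})$. It follows in general by cdh descent, resolution of singularities and induction on dimension.

Now use descending induction on $j$ and the exact sequence
$$\pi_{j+2}HN^{cdh}(X)\to\pi_jHN^{cdh}(X)\to\pi_jHH^{cdh}(X).$$
Suppose $\alpha$ lies in the middle group and $f^*\alpha=0$. By injectivity for $HH$, the class $\alpha$ comes from some $\beta$ in degree $j+2$. Injectivity of the periodicity map on $X'$ gives $f^*\beta=0$. By induction $\beta=0$, so $\alpha=0$. ∎

**Proof of Theorem B.** Put $\mathsf V_j=\pi_j\Delta_K(X)$ and $\mathsf T_j=\pi_jD(X)$. They have the stated properties by (F4), Lemma 5.1 and Propositions 4.1 and 4.4. There is a cofibre sequence
$$\Delta_K(X)\to K^{sg}(X)\to D(X).$$
Its boundary maps go from torsion groups to $\mathbb Q$-vector spaces, so they vanish. The resulting short exact sequences split because $\mathsf V_j$ is divisible. This proves (c).

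Part (a) follows from (1) with $c=0$. Finiteness of the cokernel in (b) follows with $c=1$.

If $X$ is also projective, Lemma 5.2 shows that $\ker(\mathrm{PD})$ contains $H^1(X,\mathcal C)$ with quotient $\ker(KH_0(X)\to G_0(X))$. The latter is a quotient of $\mathsf T_1$, hence finite. The extension splits because $H^1(X,\mathcal C)$ is divisible. ∎

## 6. Counterexamples and sharpness

In this section $\operatorname{char}k=0$.

**Proof of Theorem C(a).** By the projective bundle formula we may take $m=0$. Let $q:A\times B\to X$ be the quotient map. Put $W=H^0(B,\Omega_B^1)$, so that $\Omega^1_{A\times B/A}=\mathcal O\otimes W$.

Let $b\in B(k)$, and let $E$ be a vector bundle on an open neighbourhood $U$ of $A\times\{b\}$. Its Atiyah class defines
$$\operatorname{ch}_2(E)=\tfrac12\operatorname{tr}\big(\operatorname{at}(E)^2\big)\in H^2(U,\Omega_U^2).$$
Project to $\Omega^2_{U/A}$ and restrict to $A\times\{b\}$. This gives a class, additive in exact sequences,
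$$\theta_b(E)\in H^2(A,\mathcal O_A)\otimes{\textstyle\bigwedge^2}W\cong k.$$
If $E$ is defined on all of $A\times B$, then $\theta_b(E)$ is independent of $b$. Indeed, by the Künneth formula the restriction $H^2(A\times B,\mathcal O)\to H^2(A\times\{b\},\mathcal O)$ is independent of $b$.

Fix $b\notin B[2]$. Define a homomorphism
$$\theta:G_0(X)\to K_0(X_{\rm reg})\xrightarrow{q^*}K_0\big(A\times(B\setminus B[2])\big)\xrightarrow{\theta_b}k.$$

*The map $\theta$ kills the image of PD.* Let $E$ be a vector bundle on $X$. Then $\theta(E)=\theta_b(q^*E)=\theta_0(q^*E)$. The Atiyah class of $q^*E$ is the pullback of $\operatorname{at}(E)\in H^1(X,\mathcal End(E)\otimes\Omega_X^1)$, where $\Omega^1_X$ is the sheaf of Kähler differentials. The composite
$$q^*\Omega_X^1\to\Omega^1_{A\times B/A}\big|_{A\times\{0\}}$$
is zero, because an even function on $B$ has zero differential at $0$. Hence $\theta_0(q^*E)=0$.

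*The map $\theta$ is nonzero.* Let $\mathcal P$ be the Poincaré bundle on $A\times B$. Over $X_{\rm reg}$ the map $q$ is an étale double cover, so there $q^*q_*\mathcal P\cong\mathcal P\oplus\mathcal P^{-1}$. Therefore $\theta(q_*\mathcal P)=\kappa^2$, where $\kappa\in H^1(A,\mathcal O_A)\otimes W$ is the image of $\operatorname{at}(\mathcal P)$.

Up to sign, $\kappa$ is the Kodaira–Spencer isomorphism $T_bB\to H^1(A,\mathcal O_A)$. So $\kappa=a_1\otimes w_1+a_2\otimes w_2$ for bases $(a_i)$ and $(w_i)$, and
$$\kappa^2=\pm2\,(a_1\cup a_2)\otimes(w_1\wedge w_2)\ne0.$$
Since $k$ has characteristic zero, $[q_*\mathcal P]$ has infinite order in the cokernel of PD. ∎

For $m=0$ the singular locus consists of sixteen disjoint copies of $A$. So the hypothesis $\dim\Sigma\le1$ in Theorem B(b) cannot be relaxed to $\dim\Sigma\le2$.

**Example 6.1 (weighted projective spaces).** For $\mathbb A^2/\pm1$, the invariant one-forms are generated by $x\,dx$, $x\,dy$, $y\,dx$ and $y\,dy$. So $\mathcal C$ is generated by the class of $x\,dy$, which is nonzero by inspection in degree two. This class is killed by $x^2$, $xy$ and $y^2$, so $\mathcal C$ has length one. For $T\times(\mathbb A^2/\pm1)$ with $T$ smooth we get $\mathcal C\cong\mathcal O_T$. Taking $T$ to be an abelian variety of dimension $c$ shows that the vanishing range in Theorem B(c) is optimal for every $c$.

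Now let $X=\mathbb P(a,b,2,2)$ with $a,b$ odd and coprime, and with coordinates $x,y,u,v$. Its singular locus is the line $x=y=0$ together with at most two isolated points. The charts $u\ne0$ and $v\ne0$ are both $\mathbb A^1\times(\mathbb A^2/\pm1)$.

With $t=v/u$, the transverse coordinates are related by $x''=t^{-a/2}x'$ and $y''=t^{-b/2}y'$. So $x''dy''\equiv t^{-(a+b)/2}x'dy'$ modulo Kähler forms. Along the line, $\mathcal C$ is therefore $\mathcal O_{\mathbb P^1}(-(a+b)/2)$. Theorem B(b) gives
$$\ker(\mathrm{PD})\cong k^{(a+b)/2-1}\oplus(\text{a finite group}).$$

In particular **$K_0(\mathbb P(1,2,2,3))$ is not finitely generated**. Finite generation for weighted projective spaces is listed as an open question in [PS]. Massey [Ma] had earlier stated the closely related result that these spaces need not be $K_0$-regular.

**Example 6.2 (Question 2).** Let $Z=\mathbb A^2/\pm1=\{uv=w^2\}$. We claim that $Z\times Z=\mathbb A^4/(\mathbb Z/2)^2$ has $K_1^{sg}\ne0$.

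Let $l\subset Z$ be the line $u=w=0$. Then $\operatorname{div}(u)=2l$ and $Z\setminus l\cong\mathbb G_m\times\mathbb A^1$. The class $\alpha=[\mathcal O_l]\in G_0(Z)$ has order two. The product
$$\{u\}\times\alpha\in G_1\big((Z\setminus l)\times Z\big)\cong G_1(Z)\oplus G_0(Z)$$
has boundary $\pm2\alpha=0$ in $G_0(l\times Z)=G_0(Z)$. So it lifts to $G_1(Z\times Z)$.

Its second component is $\alpha\ne0$, so the lift does not come from $k^\times$. But $K_1(Z\times Z)\to G_1(Z\times Z)$ factors through $KH_1(Z\times Z)=k^\times$. Hence this map is not surjective, which proves the claim.
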